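\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wid}{wd}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\mmin}{\bar\mu_{\min}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Chow stability of projective bundles in arbitrary characteristic]{Asymptotic Chow stability of projective bundles in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle on a curve of genus $g\geq 2$ over an algebraically closed field of any characteristic. It is shown that $E$ is slope polystable exactly when $\mathbb P(E)$ has an asymptotically Chow polystable polarization. Over the complex numbers this is a theorem of Della Vedova and Zuddas, obtained from K\"ahler geometry. The present proof is algebraic. It gives the stability of every power of every polarization in a cone that depends only on the rank and the genus.

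\noindent In contrast with the complex case, the choice of the polarization matters. A ruled surface is asymptotically Chow polystable for all polarizations exactly when $E$ is polystable and strongly semistable. Hence the equivalence conjectured by Morrison fails on every curve of genus $g\geq2$ in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

To construct moduli spaces by geometric invariant theory one has to know which polarized manifolds are stable. Mumford \cite{Mum77} proved in every characteristic that smooth curves of genus $g\geq1$ are Chow stable in degree at least $2g+1$. In higher dimension many of the known examples come from constant scalar curvature K\"ahler metrics, through theorems of Donaldson \cite{Don01} and Mabuchi \cite{Mab05}, and so are confined to characteristic zero.

Projective bundles over curves are the first case in point. Morrison \cite{Mor80} related the slope stability of a rank two bundle $E$ to the Chow stability of $\mathbb P(E)$ for certain polarizations, and conjectured that the two notions are equivalent. Over $\mathbb C$, Ross and Thomas \cite{RT06} showed that a destabilizing subbundle destabilizes $\mathbb P(E)$. Seyyedali \cite{Sey10,Sey10b} proved Chow stability for stable $E$ of any rank, when the fiber degree is fixed and the base degree is large. Della Vedova and Zuddas \cite{DZ12} proved that, for $g\geq2$, the polystability of $E$ is equivalent to the asymptotic Chow polystability of $\mathbb P(E)$ for one polarization, and also for all of them. Related results on canonical metrics can be found in \cite{ACGT11,AK17,JY26}.

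The proof in \cite{DZ12} rests on the theorems of Narasimhan--Seshadri and Mabuchi. In characteristic $p$ these are not available, and there is a further difficulty: the Frobenius pull-backs and the symmetric powers of a stable bundle can be unstable. Nevertheless we prove the following

\begin{thm}\label{thm:some}
Let $E$ be a vector bundle of rank $n\geq2$ on a smooth projective curve $\Sigma$ of genus $g\geq2$, over an algebraically closed field of characteristic $p\geq0$. Then $E$ is slope polystable if and only if $\mathbb P(E)$ is asymptotically Chow polystable for some polarization. The same holds for stability and for semistability.
\end{thm}

Neither implication needs a passage to high powers. Let $\pi:M=\mathbb P(E)\to\Sigma$ be the bundle of rank one quotients of $E$. (The dual convention of \cite{DZ12} gives the same statements.) For $L=\cO_M(r)\otimes\pi^*B$ with $r\geq1$ put
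$$\mu=\mu(\pi_*L)=r\mu(E)+\deg B.$$
Recall that $E$ is \emph{strongly semistable} if it is semistable together with all its iterated Frobenius pull-backs. For $p=0$ this just means semistable. Theorem \ref{thm:some} follows from the next result (section \ref{sec:bundles}).

\begin{thm}\label{thm:main}
There is a constant $c_n$, depending only on $n$, with the following properties.
\begin{enumerate}
\item If $L$ is very ample without higher cohomology and $(M,L)$ is Chow semistable, polystable or stable, then $E$ is respectively slope semistable, polystable or stable.
\item Let $E$ be slope semistable, polystable or stable, and assume that
\begin{itemize}
\item[(A)] $\mu\geq c_n(g-1)r$, or
\item[(B)] $E$ is strongly semistable and $\mu>2g+2+\frac{2}{g-1}$.
\end{itemize}
Then $L$ is very ample without higher cohomology, and $(M,L)$ is respectively Chow semistable, polystable or stable.
\end{enumerate}
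\end{thm}

Condition (B) holds for all large powers of any polarization when $E$ is strongly semistable. For these bundles, therefore, the whole statement of Della Vedova and Zuddas holds in every characteristic. For other bundles it can fail, and in rank two it always does (section \ref{sec:ruled}).

\begin{thm}\label{thm:all}
Let $n=2$. Then $\mathbb P(E)$ is asymptotically Chow polystable for every polarization if and only if $E$ is slope polystable and strongly semistable.
\end{thm}

By a theorem of Lange and Pauly \cite{LP08}, it follows that for $p>0$ every curve of genus $g\geq2$ carries a stable bundle whose ruled surface is asymptotically Chow stable for some polarizations and unstable for others. So Morrison's equivalence fails in positive characteristic even for arbitrarily divisible polarizations. Examples of this kind also show that the order $(g-1)r$ in (A) is optimal for $n=2$. We do not compute $c_n$. For $n\geq3$ we do not decide whether stability for every polarization forces strong semistability.

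The main work is in case (A). We write the Chow weight of $M$ as an integral of Chow weights of the generic fiber, using Harder--Narasimhan filtrations in the spirit of Boucksom and Chen \cite{BC11}. Along the integral we deform the degree function until $E$ becomes strongly semistable. The cost of the deformation is controlled by Theorem \ref{thm:key}, which says that a filtration of $S^rV$ with small Chow weight is close to a filtration induced from $V$, uniformly in $r$ and in the ground field. It can be compared with the coercivity modulo automorphisms of Darvas and Rubinstein \cite{DR17}. For us it is essential that the field may be imperfect.

\section{Chow weights of filtrations}

A \emph{filtration} of a finite dimensional vector space $H$ is a decreasing sequence of subspaces $\cF^jH$, $j\in\mathbb Z$, equal to $H$ for $j\leq0$ and to $0$ for $j\gg0$. Let $L$ be very ample and $H_k=H^0(M,L^k)$. Given a filtration of $H_1$, let $\cF^jH_k$ be the span of the products $\cF^{j_1}H_1\cdots\cF^{j_k}H_1$ with $\sum j_i\geq j$.

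\begin{defn}
The \emph{Chow weight} of $\cF$ is
$$\Chow(\cF)=\frac{\sum_{j\geq1}\dim\cF^jH_1}{\dim H_1}-b(\cF),\qquad b(\cF)=\lim_{k\to\infty}\frac{\sum_{j\geq1}\dim\cF^jH_k}{k\dim H_k}.$$
\end{defn}

We use the Hilbert--Mumford criterion in the following form; see \cite[\S2]{Mum77}, and \cite[Theorem 1.4]{Kem78}, \cite[Theorem 3.3]{BMRT13} for closed orbits. The pair $(M,L)$ is
\begin{itemize}
\item \emph{Chow semistable} if and only if $\Chow(\cF)\leq0$ for all $\cF$;
\item \emph{Chow polystable} if and only if, moreover, equality occurs only when $\cF$ is the filtration by weights of a $\mathbb G_m$-action on $(M,L)$;
\item \emph{Chow stable} if and only if it is polystable and every such action is trivial on $M$.
\end{itemize}
One adds the word \emph{asymptotically} when $(M,L^k)$ has the property for all $k\gg0$.

\begin{lem}\label{lem:rees}
Let $W_k^j\subset\pi_*L^k$ be the subsheaf generated by $\cF^jH_k$. There is an integer $c$ such that $H^0(W_k^j)\subset\cF^{j-c}H_k$ for all $j$ and all $k\gg0$.
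\end{lem}

\begin{proof}
The Rees algebra $\mathcal R=\bigoplus_{k,j}\cF^jH_k\,z^{-j}$ is finitely generated, and $\bigoplus W_k^jz^{-j}$ is a quotient of $\cO_\Sigma\otimes\mathcal R$. Hence $\bigoplus_{k\geq k_0,\,j}H^0(W_k^j)z^{-j}$ is a finite $\mathcal R$-module. Take $k_0$ such that $H_1$ generates $H_k$ for $k\geq k_0$. Then some power $z^c$ carries all generators of this module into $\mathcal R$.
\end{proof}

The same proof works for the identity map of the projective line over any field.

Let $K$ be the function field of $\Sigma$ and $V$ the generic fiber of $E$. The bundle $W_k=\pi_*L^k=S^{kr}E\otimes B^k$ has slope $k\mu$ and rank $R_k=\binom{kr+n-1}{n-1}$. A rational section of $B$ identifies its generic fiber with $S^{kr}V$.

Take a basis $e_1,\dots,e_n$ of $V$, and let $E_i\subset E$ be the subbundle spanned generically by $e_1,\dots,e_i$. Take numbers $\psi_1\geq\dots\geq\psi_n$ such that $\psi\cdot u/r$ is a non-negative integer for each exponent $u$ of degree $r$. Let $W_k(\psi,j)\subset W_k$ be the subbundle spanned generically by the monomials $e^u$ with $\psi\cdot u\geq rj$. Put
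$$\bar\psi=\frac1n\sum_i\psi_i,\qquad \kappa(\psi)=\frac1{n(n+1)}\sum_{i<n}(\psi_i-\psi_{i+1})\big(\deg E_i-i\mu(E)\big).$$
Then, as in the computation of \cite{DZ12},
\begin{equation}\label{eq:linear}
\begin{aligned}
\sum_{j\geq1}\rk W_k(\psi,j)&=kR_k\bar\psi,\\
\sum_{j\geq1}\deg W_k(\psi,j)&=kR_k\big(k\mu\bar\psi+(kr+n)\kappa(\psi)\big).
\end{aligned}
\end{equation}
Indeed, let $d_i=\deg(E_i/E_{i-1})-\mu(E)$. Then $W_k(\psi,j)$ is an iterated extension of line bundles of degrees $k\mu+d\cdot u$, one for each of its monomials. The mean of $u_1^2-u_1u_2$ over all exponents of degree $kr$ is $\frac{kr(kr+n)}{n(n+1)}$, and \eqref{eq:linear} follows.

\section{Projective spaces over arbitrary fields}\label{sec:fiber}

In this section $V$ is a vector space of dimension $n\geq2$ over an arbitrary field, and $A_k=S^{kr}V$. From now on the letter $C$ denotes positive constants depending only on $n$.

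A \emph{multiplicative filtration} $\cG$ consists of filtrations of the $A_k$ such that $\cG^jA_k\cdot\cG^{j'}A_{k'}\subset\cG^{j+j'}A_{k+k'}$, and $\cG^jA_k=0$ when $j/k$ exceeds a fixed bound.

Let $\Delta=\{x\in\mathbb R^n_{\geq0}:\sum x_i=1\}$, $\Lambda_k=\Delta\cap\frac1{kr}\mathbb Z^n$ and $\Lambda=\Lambda_1$. We write $\EE$ for the mean over $\Lambda$ and $\int$ for the mean over $\Delta$. A vector $\psi\in\mathbb R^n$ is identified with the affine function $\psi\cdot x$ on $\Delta$, and $|\psi|=\max|\psi_i|$.

Fix a basis of $V$ and an \emph{order}, that is, a translation invariant total order on $\mathbb Z^n$. For $x\in\Lambda_k$ let $kv_k(x)$ be the largest $j$ such that $\cG^jA_k$ contains a form with smallest exponent $krx$. Thus $\dim\cG^jA_k=\#\{x:kv_k(x)\geq j\}$. Put $v=v_1$. Let $h$ be the infimum of the affine functions that dominate all the $v_k$. This bounded concave function is the \emph{concave transform} of \cite{BC11,WN12}. We recall from these papers that $v_k(x)\to h(x)$ at interior rational points, and that the mean of $\theta v_k$ over $\Lambda_k$ tends to $\int\theta h$ for continuous $\theta$. In particular
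$$w_k=\frac1{kR_k}\sum_{j\geq1}\dim\cG^jA_k$$
tends to $w_\infty=\int h$, while $w_1=\EE v$. We call $\delta=w_\infty-w_1$ the \emph{defect} of $\cG$. If $\cG$ is generated by $A_1$, it is minus the Chow weight.

An order \emph{refines} $\psi$ if $rx$ precedes $rx'$ whenever $x,x'\in\Lambda$ and $\psi(x)<\psi(x')$.

\begin{defn}
Let $e$ be a basis of $V$ and $\rho=(1,2,\dots,n)$. Giving $e^u$ the weight $\pm\rho\cdot u$ defines two decreasing real filtrations of $S^aV$. For a subspace $U\subset S^aV$ let $\deg_\pm U$ be the sums of the weights that they induce on $U$. The \emph{width} of $U$ is $\wid_eU=-\deg_+U-\deg_-U$.
\end{defn}

The width is the difference between the largest and the smallest $\rho$-weight of a non-zero Pl\"ucker coordinate of $U$. So it is a non-negative integer, and it vanishes exactly when $U$ is graded for $\rho$. For $U'\subset U\subset S^aV$ we have
\begin{equation}\label{eq:lip}
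|\wid_eU-\wid_eU'|\leq na\dim(U/U').
\end{equation}
Put
$$\Omega_k=\frac1{k^2rR_k}\sum_{j\geq1}\wid_e\cG^jA_k.$$
Let $v_k^\pm,h^\pm$ correspond to orders which first compare $\pm\rho\cdot u$. Then $\Omega_k$ is the mean of $\rho\,(v_k^--v_k^+)$, so it tends to $\Omega_\infty=\int\rho\,(h^--h^+)$.

\begin{prop}\label{prop:bern}
We have $\delta\geq0$, and $\Omega_1-\Omega_\infty\leq\frac nr\Omega_1+n\delta$ for every basis.
\end{prop}

\begin{proof}
For $x\in\Delta$ the Bernstein polynomials $b_u(x)=\binom rux^u$ are the weights of a probability measure on $\Lambda$ with barycenter $x$. Moreover $\int b_u=1/R_1$ and $\int x_ib_u=\frac{u_i+1}{(r+n)R_1}$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\EE f\geq\textstyle\int f\qquad\text{for every convex function $f$ on $\Delta$}.
\end{equation}
It also shows that $q=h-\sum_uv(u/r)b_u$ is non-negative. Hence $\delta=\int q\geq0$ and $0\leq\int\rho q\leq n\delta$. Finally
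$$\int\rho h=\frac{r\,\EE(\rho v)+\binom{n+1}2w_1}{r+n}+\int\rho q.$$
Subtracting these identities for the two orders gives $\Omega_\infty\geq\frac r{r+n}\Omega_1-n\delta$.
\end{proof}

The aim of this section is the following

\begin{thm}\label{thm:key}
There are a basis of $V$, a vector $\psi$ and an order refining $\psi$ such that $\EE|v-\psi|\leq Cr\delta$. For this basis $\Omega_1\leq Cr\delta$. If $\delta=0$, then $\cG^jA_1$ is spanned by the monomials $e^u$ with $\psi\cdot u\geq rj$.
\end{thm}

We need three lemmas. For any basis and order, let $\lambda$ be the orthogonal projection of $v$ to the affine functions in $L^2(\Lambda)$. By \eqref{eq:jensen} we have $\EE\psi^2\geq|\psi|^2/C$ for affine $\psi$. Hence the projection of any function $f$ has norm $|\cdot|$ at most $C\,\EE|f|$.

The first lemma is a lattice version, for the simplex, of the uniform toric stability of Donaldson \cite{Don02}.

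\begin{lem}\label{lem:toric}
For every basis and order there is an affine function $\ell\geq h$ with $\EE(\ell-v)\leq Cr\delta$ and $|\ell-\lambda|\leq Cr\delta$. Moreover
$$\big|\EE\big(\zeta^{rx_i}(\ell-v)\big)\big|\leq C\delta$$
for all $i$ and all $\zeta\in\mathbb C$ with $|\zeta|=1\leq|1-\zeta|$.
\end{lem}

\begin{proof}
Let $\ell$ support $h$ at the barycenter. Then $f=\ell-h$ is convex, non-negative and zero at the barycenter. So $\int f\leq\frac{n-1}n\int_\partial f$, where $\int_\partial$ is the mean over $\partial\Delta$.

Fix $i$. The mean $\varphi(s)$ of $f$ over the slice $x_i=s$ is a non-negative convex function of $s$. Put $\varphi_a=\varphi(a/r)$. Let $p_a$ be the proportion of the points of $\Lambda$ with $x_i=a/r$, and let $m_a$ be the mean of $\ell-v$ over these points. The $p_a$ are non-increasing, $p_0=\frac{n-1}{r+n-1}$ and $p_{r+1}=0$. Applying \eqref{eq:jensen} to the slice gives $m_a\geq\varphi_a$.

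Consider the following three probability measures on $[0,1]$, all of mean $1/n$:
$$I\varphi=\int\varphi(x_i),\quad P\varphi=\sum_ap_a\varphi_a,\quad Q\varphi=\frac{\varphi_0}n+\frac{n-1}n\sum_a\frac{p_a-p_{a+1}}{p_0}\varphi_a.$$
Since $I\varphi=\int f$ and $\EE\ell=\int\ell$, we have
\begin{equation}\label{eq:split}
\delta=\sum_ap_a(m_a-\varphi_a)+(P-I)\varphi.
\end{equation}

Let $\hat I,\hat P,\hat Q$ be the values of these measures on the function $(\,\cdot-s)_+$, and put $y=1-s$. Then $\hat I=y^n/n$. For $s\in\frac1r\mathbb Z$, summing binomial coefficients gives
$$\hat Q=\frac yn\prod_{l=1}^{n-2}\frac{ry+l}{r+l},\qquad\hat P=\big((1-p_0)y+p_0\big)\hat Q.$$
Thus $\hat Q\geq y^{n-1}/n$ and $\hat P-p_0\hat Q\geq(1-p_0)\hat I$ at these points. Between consecutive points the left sides are affine and the right sides are convex. So both inequalities hold for all $s$.

The second inequality gives $(P-I)\varphi\geq p_0(Q-I)\varphi$. The first gives $\hat Q-\hat I\geq sy^n/n$. Hence $(Q-I)\varphi\geq0$, and integrating $sy^n\varphi''$ by parts twice we find
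$$n(Q-I)\varphi\geq\varphi(0)+\frac n{n-1}\int\big((n+1)x_i-2\big)f.$$
The average over $i$ of the right side is $\int_\partial f-\int f\geq\frac1{n-1}\int f$. By \eqref{eq:split} we get $\int f\leq Cr\delta$. Therefore $\EE(\ell-v)=\int f+\delta\leq Cr\delta$. The bound for $|\ell-\lambda|$ follows by projecting $\ell-v$.

We also get $p_0Q\varphi\leq\delta+p_0\int f\leq C\delta$. Extend the sequence $p_a\varphi_a$ by zero on both sides. Its total variation is twice the sum of its decreases. Since $\varphi$ is convex and non-negative, that sum is at most
$$p_0\varphi_0+\sum_a(p_a-p_{a+1})\varphi_a\leq np_0Q\varphi.$$
Summation by parts gives $|\sum\zeta^ap_a\varphi_a|\leq C\delta$. By \eqref{eq:split}, replacing $\varphi_a$ with $m_a$ changes this sum by at most $\delta$.
\end{proof}

A vector $\alpha\in\mathbb Z^n$ is a \emph{root} if it is the difference of two distinct standard basis vectors.

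\begin{lem}\label{lem:wall}
Let $v,v'$ come from the same $\cG$ and two choices of basis and order, and let $\lambda,\lambda'$ be their projections. Let $\alpha\in\mathbb Z^n$ be primitive with $\sum\alpha_i=0$. Suppose that $v$ and $v'$ have the same sum on every line parallel to $\alpha$. Then $\lambda-\lambda'\in\mathbb R\alpha$. If $\alpha$ is not a root, then $|\lambda-\lambda'|\leq Cr\delta$.
\end{lem}

\begin{proof}
We have $\EE(\theta(v-v'))=0$ for every function $\theta$ on $\Lambda$ that is constant on the lines. Apply this to affine $\theta$. The scalar product of $L^2(\Lambda)$ is invariant under permutations, so we get $\lambda-\lambda'=s\alpha$ for some real $s$.

Now suppose that $\alpha$ is not a root, so that it has at least three non-zero entries. We may assume $|\alpha|\leq r$, since otherwise $v=v'$. Let $\ell,\ell'$ be given by Lemma \ref{lem:toric}. Then $\gamma=\ell-\ell'$ satisfies $|\gamma-s\alpha|\leq Cr\delta$. We first take $r$ larger than a suitable $r_0(n)$.

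Suppose $|\alpha_i|=|\alpha|\geq2$. Choose $\zeta$ with $\zeta^{\alpha_i}=1$ and $|1-\zeta|\geq1$. Then $\theta=\zeta^{rx_i}$ is constant on the lines, so $|\EE(\theta\gamma)|\leq C\delta$ by Lemma \ref{lem:toric}. In the notation of the proof of that lemma,
$$p_a=p_0\prod_{l=1}^{n-2}\frac{r-a+l}{r+l}.$$
As $n\geq3$, the product is a polynomial in $a/r$ with bounded coefficients, whose value at $a=r$ is at most $1/r$. Two summations by parts give
$$\Big|\EE(\theta\gamma)-\frac{p_0\bar\gamma}{1-\zeta}\Big|\leq\frac{Cp_0|\gamma|}r,$$
where $\bar\gamma$ is the mean of $\gamma$ on the facet $x_i=0$. The mean of $s\alpha$ on this facet is $-s\alpha_i/(n-1)$. Thus $|s\alpha|\leq Cr\delta+C|s\alpha|/r$, which suffices for large $r$.

Suppose $|\alpha|=1$. Then $\alpha_i=\alpha_j=1$ for some $i\neq j$, and $\theta=(x_i-x_j)^2$ is constant on the lines. Hence $|s\,\EE(\theta\alpha)|\leq Cr\delta$. As $r\to\infty$ we have $\EE(\theta\alpha)\to\int\theta\alpha=4(n-1)!/(n+2)!>0$, and the claim follows for large $r$.

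Finally let $r\leq r_0(n)$. Two non-zero entries $\alpha_i,\alpha_j$ have the same sign. Then the $i$-th vertex is the only point of $\Delta$ on its line, so $v=v'$ there. Hence $|s\alpha_i|\leq R_1(\EE|v-\lambda|+\EE|v'-\lambda'|)\leq C\delta$.
\end{proof}

The third lemma refines the Newton polygon estimate that Mumford uses for curves \cite[\S4]{Mum77}. It is here that rational points are produced.

\begin{lem}\label{lem:binary}
Let $\cG$ be generated by a filtration of the binary forms of degree $m\geq1$, and let $\delta$ be its defect. There are a basis $e_1,e_2$ of the linear forms and a non-decreasing function $\phi$ on $\{0,\dots,m\}$ with the following property. If $v(a)$ is the largest $j$ such that $\cG^j$ contains a form of degree $m$ exactly divisible by $e_1^a$, then the mean of $|\phi-v|$ is at most $2(m+1)\delta$.
\end{lem}

\begin{proof}
Let $j_0$ be the largest weight, $J=j_0-w_\infty$ and $\eta=(m+1)\delta$. For $t\geq0$ and a closed point $y$ of the projective line, let $n_y(t)$ be the multiplicity at $y$ of the base divisor of the forms of weight at least $j_0-t$. It is a non-increasing step function. Let $s_y$ be its first zero, and $\check n_y$ its largest convex minorant.

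The forms of degree $km$ and weight at least $k(j_0-t)$ have base multiplicity $k\check n_y(t)+O(1)$ at $y$. Put $a_y=\int_0^\infty\check n_y\,dt$. By Lemma \ref{lem:rees}, and by counting codimensions in degree $m$,
$$mJ=\sum_y\deg(y)\,a_y,\qquad(m+1)J+\eta\geq\sum_y\deg(y)\int_0^\infty n_y\,dt.$$
Each step of $n_y$ has height at least one, so $a_y\leq\int n_y\,dt-s_y/2$. Also $a_y\leq n_y(0)s_y/2$ and $\sum\deg(y)n_y(0)\leq m$. With $s=\max s_y$ we deduce
$$2J\leq s,\qquad\sum_y\deg(y)\,s_y\leq2J+2\eta\leq s+2\eta.$$

If $s\leq2\eta$, take any basis and $\phi=j_0$. The mean of $\phi-v$ is then $J+\delta\leq2\eta$.

If $s>2\eta$, a point $y$ with $s_y=s$ must have degree one. Let $e_1$ vanish at $y$, and put $\phi(a)=j_0-\min\{t:n_y(t)\leq a\}$. Then $\phi$ is non-decreasing and $\phi\geq v$. The other points contribute at most $m\eta$ to $mJ$, so
$$\sum_a(j_0-\phi(a))=\int_0^\infty n_y\,dt\geq a_y+\frac s2\geq(m+1)J-m\eta.$$
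Since $\sum_a(j_0-v(a))=(m+1)J+\eta$, the mean of $\phi-v$ is at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Following the idea of Kempf \cite{Kem78}, we minimize $\EE(v-\psi)^2$ over all bases, vectors $\psi$ and orders refining $\psi$. The minimum is attained, since only finitely many functions $v$ and orderings of $\Lambda$ occur. Fix a minimizer with $\psi_1\geq\dots\geq\psi_n$.

Call \emph{blocks} the maximal sets of indices on which $\psi$ is constant. Consider all bases obtained from the given one by linear changes within the blocks, and all orders refining $\psi$. The values of $v$ on a level set of $\psi$ are the weights that $\cG$ induces on the corresponding subquotient of $A_1$. So the distribution of $v-\psi$ on $\Lambda$ is the same for all these choices. In particular all of them are minimizers, with the same $T=\EE|v-\psi|$.

Suppose that no bound $T\leq Cr\delta$ holds. Then there is a sequence of fields, degrees $r$ and filtrations with $T>0$ and $r\delta/T\to0$. We may assume that the blocks are constant along the sequence, and that $r$ is constant or tends to infinity.

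\emph{Step 1: labels.} For each choice of basis and order put $\nu=(\lambda-\psi)/T$. These vectors are bounded, and $\EE|\nu-(v-\psi)/T|\to0$ uniformly in the choices, by Lemma \ref{lem:toric}. Passing to a subsequence, assume $\nu\to\nu^*$ for one sequence of choices. Then $\nu^*\neq0$. Any limit point for other choices has the same distribution as $\nu^*$, on $\Lambda$ if $r$ is constant and on $\Delta$ otherwise.

The distribution of an affine function $\nu$ determines its entries up to permutation. On $\Delta$, its moments are fixed positive multiples of the complete symmetric functions of the entries. On $\Lambda$, arrange the entries increasingly. The least value is $\nu_1$. After removing the values taken on the face spanned by the first $i$ vertices, the least remaining value is $((r-1)\nu_1+\nu_{i+1})/r$.

Hence, far enough in the sequence, each $\nu$ is within a uniform $o(1)$ of a unique rearrangement of $\nu^*$. We call it the \emph{label} of the basis and order.

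\emph{Step 2: changing the order.} Let $\Xi$ be the open convex cone of vectors $\xi$ that are strictly decreasing on each block. A generic $\xi\in\Xi$ defines an order, which compares first $\psi\cdot u$ and then $\xi\cdot u$. Join two generic points by a generic path in $\Xi$. The ordering of $\Lambda$ changes finitely many times. Each change occurs on a single hyperplane $\xi\cdot\alpha=0$, with $\alpha$ primitive and $\sum\alpha_i=\psi\cdot\alpha=0$. It only permutes the values of $v$ on each line parallel to $\alpha$. By the definition of $\Xi$, the vector $\alpha$ is not a root. So by Lemma \ref{lem:wall} no change alters the label. Thus each basis has a well defined label for these orders.

\emph{Step 3: changing the basis.} Suppose that $i$ and $i+1$ lie in one block, and that the $i$-th entry of the label is smaller than the next one. We show that a change of $e_i,e_{i+1}$ within their span exchanges these two entries.

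Take $\xi$ generic on the wall $\xi_i=\xi_{i+1}$ of $\Xi$, and order the exponents lexicographically by $(\psi\cdot u,\xi\cdot u,u_i)$. On $\Lambda$ this agrees with one of the orders of Step 2. The level sets of $(\psi,\xi)$ in $\Lambda$ are the lines $Y$ along which only $x_i$ and $x_{i+1}$ vary. The subquotient of $A_1$ belonging to $Y$ is the space of forms of degree $m=r(x_i+x_{i+1})$ in $e_i,e_{i+1}$. It carries an induced filtration, which is not affected by a change of $e_i,e_{i+1}$.

Let $\bar v,\bar\ell$ be the means of $v,\ell$ over $Y$, and let $\bar h$ be the mean of $h$ over the real segment spanned by $Y$. Then $\bar h\geq\bar v$ by \eqref{eq:jensen}. Products of $k$ elements of the subquotient lie in the subquotient of $A_k$ belonging to the same segment, where $v_k\leq h$. So the filtration generated by our binary forms has defect at most $\bar h-\bar v$. Averaging $h$ over all parallel segments extends $\bar h$ to a concave function on $\Delta$ with $\int\bar h=\int h$. Hence $\EE(\bar h-\bar v)\leq\delta$, again by \eqref{eq:jensen}.

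Since $\EE(x_i+x_{i+1})=2/n$, a proportion at least $1/n$ of the points of $\Lambda$ have $m\geq r/n$. By Markov's inequality and Lemma \ref{lem:toric}, there is a line $Y$ with
$$m\geq r/n,\qquad\bar h-\bar v\leq C\delta,\qquad\bar\ell-\bar v\leq Cr\delta.$$
Replace $e_i,e_{i+1}$ by the basis that Lemma \ref{lem:binary} gives for this line, and denote the new functions by $v',\lambda',\ell'$.

The functions $v$ and $v'$ have the same sum on each line. By Lemma \ref{lem:wall}, $\lambda'-\lambda$ is a multiple of the root joining the vertices $i$ and $i+1$, so it has mean zero on $Y$. Therefore the non-negative function $\ell'-v'$ has mean at most $Cr\delta$ on $Y$. It follows that the mean of $|\lambda'-\phi|$ on $Y$ is at most $Cr\delta$, where $\phi$ is a non-decreasing function of $u_i$. Multiply $\lambda'-\phi$ by the sign of $u_i-m/2$ and average over $Y$. Since $m\geq r/n$, we get
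$$\lambda'_i-\lambda'_{i+1}\geq-Cr\delta.$$
So the $i$-th entry of the new label is at least the next one, while all other entries are unchanged. The two entries have therefore been exchanged.

\emph{Step 4: conclusion.} After finitely many exchanges the label is non-increasing on each block. Take a generic $\xi\in\Xi$ close to this label, with its order. Then $\EE(\nu\xi)>0$ far enough in the sequence, because $\EE(\nu^{*2})\geq\int\nu^{*2}>0$. The order refines $\psi+s\xi$ for small $s>0$, and
$$\frac d{ds}\Big|_{s=0}\EE(v-\psi-s\xi)^2=-2T\,\EE(\nu\xi)<0.$$
This contradicts minimality, and proves $T\leq Cr\delta$.

For real $t$, let $U_t\subset A_1$ be spanned by the monomials with $\psi\geq t$. It has width zero. Since the order refines $\psi$,
$$\dim(\cG^{\lceil t\rceil}A_1\cap U_t)=\#\{x\in\Lambda:v(x)\geq t,\ \psi(x)\geq t\}.$$
Compare both spaces with their intersection by \eqref{eq:lip} and integrate in $t$. This gives $\Omega_1\leq nT$. If $\delta=0$, then $v=\psi$ and the two spaces coincide.
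\end{proof}

\section{Slopes over the perfect closure}

Let $K'$ be the perfect closure of the function field $K$ of $\Sigma$. For a power $q$ of $p$, let $\Sigma_q$ be the curve with function field $K^{1/q}$; it has genus $g$. If $p=0$ we take $K'=K$ and $q=1$.

\begin{defn}
A \emph{weighted bundle} $N$ is a vector bundle on some $\Sigma_q$, identified with its pull-backs to the larger ones, together with a finite list of decreasing real filtrations of its generic fiber. Let $U$ be a $K'$-subspace of the generic fiber, defined over $K^{1/q}$. Its \emph{degree} is $1/q$ times the degree of the corresponding subbundle on $\Sigma_q$, plus the sum of all weights that the filtrations induce on $U$.
\end{defn}

These are adelic vector bundles in the sense of Chen and Moriwaki \cite{CM20}. The field is $K'$, and the places are the points of $\Sigma$ together with one copy of the trivial absolute value for each filtration.

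Subquotients and tensor products are again weighted bundles, and the degree is additive in exact sequences. There is a Harder--Narasimhan filtration by $K'$-subspaces \cite[Chapter 4]{CM20}. We call its slopes $t_1\geq\dots\geq t_{\rk N}=\mmin(N)$, listed with multiplicity, the \emph{slopes} of $N$. The \emph{part with slopes $\geq t$} is the largest subspace with $\mmin\geq t$. For $t=0$ it has the largest degree among all subspaces, namely $\sum(t_i)_+$. A bundle map $N\to N'$ that preserves the filtrations preserves these parts. If it is generically surjective, then $\mmin(N')\geq\mmin(N)$.

An ordinary bundle is strongly semistable exactly when all its slopes are equal. The line bundle $L$ is ample exactly when $r>0$ and $r\mmin(E)+\deg B>0$ \cite{Bar71}.

The next result is \cite[Corollary 5.6.2]{CM20}, which holds over perfect fields by \cite[Appendix C, Remark C.3]{CM22}. The error term in that statement vanishes here, as there are no archimedean places.

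\begin{thm}[Chen and Moriwaki]\label{thm:tensor}
For weighted bundles, $\mmin(N\otimes N')\geq\mmin(N)+\mmin(N')$.
\end{thm}

To return from $K'$ to $K$ we use differential operators. This is the dual form of the canonical filtration of \cite{JRXY06}.

\begin{lem}\label{lem:hull}
Let $N$ be a weighted bundle on $\Sigma$ whose filtrations are defined over $K$. Let $U\neq0$ be a $K'$-subspace, and $\hat U$ the smallest subspace defined over $K$ that contains $U$. Then
$$\mmin(\hat U)\geq\mmin(U)-(2g-2).$$
If there are no filtrations and $\mmin(U)\geq2g-2$, then the subbundle $\hat U$ satisfies $\chi(\Sigma,\hat U)\geq\deg U-(2g-2)\dim U$.
\end{lem}

\begin{proof}
We may assume $p>0$. Let $U$ be defined over $K^{1/q}$. The sheaf $\mathcal End_{\cO_\Sigma}(\cO_{\Sigma_q})$ has as a local basis the divided derivatives $\partial^{(a)}$, $0\leq a<q$, in a local parameter of $\Sigma_q$. It acts on $N\otimes\cO_{\Sigma_q}$ and preserves the filtrations. Let $U_a$ be the span of the images of $U$ under the operators of order at most $a$. Then $U_0=U$, and $U_{q-1}=\hat U$ because the subspaces stable under $\mathrm{End}_K(K^{1/q})$ are those defined over $K$.

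By the Leibniz rule the action induces linear, generically surjective maps
$$T_{\Sigma_q}^{\otimes a}\otimes U\to U_a/U_{a-1}$$
that preserve the filtrations. Hence $\mmin(U_a/U_{a-1})\geq\mmin(U)-(2g-2)a/q$, which gives the first claim.

For the second claim put $r_a=\dim U_a/U_{a-1}$, with $U_{-1}=0$. The same estimate gives
$$\chi(\Sigma,\hat U)\geq\deg U-(2g-2)r_0+(g-1)\sum_{a=0}^{q-1}r_a\Big(1-\frac{2a}q\Big).$$
Suppose that the $i$-th $p$-adic digit of $a$ is not $p-1$. Then $\partial^{(p^i)}\partial^{(a)}$ is a non-zero multiple of $\partial^{(a+p^i)}$. So $\partial^{(p^i)}$ induces a linear surjection $U_a/U_{a-1}\to U_{a+p^i}/U_{a+p^i-1}$. Thus $r_a$ is non-increasing in each digit of $a$. For the weights $r_a$, each digit therefore has mean at most $(p-1)/2$, and $a$ has mean at most $(q-1)/2$. So the last sum is non-negative.
\end{proof}

Apply the lemma to the first Harder--Narasimhan step of $E$ and of $E^*$. We find that, if $E$ is semistable, its slopes satisfy
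\begin{equation}\label{eq:spread}
|t_i-\mu(E)|\leq2g-2.
\end{equation}

\begin{prop}\label{prop:coh}
Let $N$ be a vector bundle on $\Sigma$ with slopes $t_i$ over $K'$. Then
$$h^0(N)\leq\rk N+\sum(t_i)_+,\qquad h^1(N)\geq\sum(-t_i)_+.$$
If all $t_i\geq0$, then $h^1(N)\leq\sum(g-t_i/2)_+$.
\end{prop}

\begin{proof}
The subsheaf generated by $H^0(N)$ is an iterated extension of effective line bundles, and its degree is at most $\sum(t_i)_+$. This gives the first inequality. The second follows from Serre duality and Lemma \ref{lem:hull}, applied to the part of $N^*\otimes\omega_\Sigma$ with slopes $\geq2g-2$.

For the third we use Clifford's theorem for vector bundles \cite[Theorem 2.1]{BGN97}: if the ordinary Harder--Narasimhan slopes of $N'$ lie in $[0,2g-2]$, then $h^0(N')\leq\rk N'+\frac12\deg N'$. We recall why this holds in any characteristic (compare \cite[Proposition 4.1]{HP15}). By induction on the rank and Serre duality, assume that $N'$ is semistable of slope at most $g-1$ and has a non-zero section. The section spans a line subbundle of degree in $[0,g-1]$. The quotient again has slopes in $[0,2g-2]$, so induction applies.

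Now let $N'\subset N^*\otimes\omega_\Sigma$ be the subsheaf generated by global sections. Its ordinary slopes lie in $[0,2g-2]$. Hence
$$h^1(N)=h^0(N')\leq\rk N'+\tfrac12\deg N'\leq\sum\big(1+\tfrac12(2g-2-t_i)\big)_+.\qedhere$$
\end{proof}

\section{Projective bundles over curves}\label{sec:bundles}

Put $\beta=\mu+1-g$, so that $h^0(M,L)=\beta R_1$ when $L$ has no higher cohomology. We apply section \ref{sec:fiber} to the generic fiber, over both $K$ and $K'$.

We begin with the implication from $M$ to $E$. As in \cite{RT06,DZ12}, a subbundle $F\subset E$ gives a degeneration to $\mathbb P(F\oplus E/F)$. In characteristic $p$ we do not know that $L$ remains ample on the limit, even when $F$ is the maximal destabilizing subbundle. The next proposition shows that a loss of ampleness can only increase the Chow weight.

\begin{prop}\label{prop:converse}
Let $L$ be very ample without higher cohomology, and let $F\subset E$ be a non-zero proper subbundle. Take a basis of $V$ with $F=E_{\rk F}$, and let $\psi_i=r$ for $i\leq\rk F$ and $\psi_i=0$ otherwise. Then $\cF^jH_1=H^0(W_1(\psi,j))$ satisfies
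$$\Chow(\cF)\geq\Big(\frac{r+n}\beta-\frac r\mu\Big)\kappa(\psi),\qquad\kappa(\psi)=\frac{r\rk F}{n(n+1)}\big(\mu(F)-\mu(E)\big).$$
\end{prop}

\begin{proof}
For $t\leq0$ let $\cG^j_tA_k$ be the part of $W_k(\psi,j)$ with slopes $\geq kt$. Since $L$ is ample, Theorem \ref{thm:tensor} gives $\mmin(W_k)>0$. The same theorem then shows that $\cG_t$ is a multiplicative filtration over $K'$. Denote its invariants by $w_k(t)$.

The numbers $(-t_i)_+$, summed over the slopes of all the $W_k(\psi,j)$ with $j\geq1$, add up to $k^2R_kZ_k$, where
$$Z_k=\int_{-\infty}^0(\bar\psi-w_k(t))\,dt.$$
The integrand is non-negative. It vanishes below a bound independent of $k$, because $W_k(\psi,j)$ is an iterated extension of line bundles of degree $O(k)$. So $Z_k$ tends to the corresponding integral $Z_\infty$, and $Z_1\geq Z_\infty\geq0$ by Proposition \ref{prop:bern}.

Riemann--Roch, \eqref{eq:linear} and the second inequality of Proposition \ref{prop:coh} give
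\begin{equation}\label{eq:levelone}
\frac{\sum_{j\geq1}\dim\cF^jH_1}{\dim H_1}\geq\bar\psi+\frac{(r+n)\kappa(\psi)+Z_1}\beta.
\end{equation}
On the other hand $\cF^jH_k\subset H^0(W_k(\psi,j))$. So the first inequality of Proposition \ref{prop:coh} gives
$$b(\cF)\leq\bar\psi+\frac{r\kappa(\psi)+Z_\infty}\mu.$$
Since $0<\beta<\mu$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
If $(M,L)$ is Chow semistable, then $E$ is semistable by Proposition \ref{prop:converse}.

Suppose that $(M,L)$ is Chow polystable and that $\mu(F)=\mu(E)$. Then the filtration $\cF$ above has Chow weight zero, so it comes from a $\mathbb G_m$-action on $(M,L)$. This action is trivial on $\Sigma$, and is given by a grading of $E$ and a character on $B$. So for a graded basis and a suitable $\psi'$ we have $\cF^jH_k=H^0(W_k(\psi',j))$, both for $k=1$ and for $k\gg0$.

The summands of $E$ have slope $\mu(E)$, so $\kappa(\psi')=0$. The $W_1(\psi',j)$ are summands of $W_1$, so they have no $H^1$. Hence the left side of \eqref{eq:levelone} equals $\bar\psi'$, and $\bar\psi'\geq\bar\psi$.

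For $k\gg0$ the bundles $W_k(\psi',j)$ are globally generated, so they are contained in the $W_k(\psi,j)$. By the first line of \eqref{eq:linear} they are equal. Comparing the last non-zero steps shows that $F$ is the summand of $E$ of largest weight. Thus every subbundle of slope $\mu(E)$ is a direct summand, and $E$ is polystable.

If $(M,L)$ is Chow stable, then $E$ is also indecomposable, hence stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (2)]
We take $c_n\geq\max(256,16n^2)$, and will enlarge it once more in Step 5. By \eqref{eq:spread} and Theorem \ref{thm:tensor} we have $\mmin(W_k)\geq\frac34k\mu$ in case (A). In case (B) we have $\mmin(W_k)=k\mu$. In both cases $\mmin(W_1)>2g$. Therefore $W_1$ is globally generated, and $L$ is very ample without higher cohomology.

Let $\cF$ be a filtration of $H_1$, and let $W^j_k\subset W_k$ be generated by $\cF^jH_k$. Note that $W_k^0=W_k$.

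\emph{Step 1: deforming the degree.} In case (A) put
$$I=[\mu/4,\mu/2),\qquad\varepsilon=8n(g-1)/\mu,$$
so that $r\varepsilon\leq8n/c_n\leq1/(2n)$. In case (B) let $I$ be empty and $\varepsilon=0$. Let $e(t)$, $t\in I$, be a piecewise constant family of bases of $V$ over $K$. It will be chosen in Step 5. For a $K'$-subspace $U$ of the generic fiber of $W^j_k$ and $0\leq t\leq\mu$, put
$$\gamma_t(U)=k\dim U+\varepsilon\mathbf 1_I(t)\wid_{e(t)}U,\qquad\deg_tU=\deg U-\int_0^t\gamma_s(U)\,ds.$$
By the definition of width, $\deg_t$ is the degree for a structure of weighted bundle on $W_k^j$, with filtrations defined over $K$. The products $W^j_k\otimes W^{j'}_{k'}\to W^{j+j'}_{k+k'}$ preserve these filtrations. By \eqref{eq:lip}, the slope of every subquotient decreases with $t$ at a rate between $k/2$ and $3k/2$.

We claim that at each time $t\in[\mu/2,\mu]$ all slopes of $W_k$ equal $k(\mu-t)$. In case (B) this follows from Theorem \ref{thm:tensor}. In case (A), give the subspaces $U$ of $V\otimes K'$ the degree
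$$\deg U-\varepsilon\int_I\wid_{e(s)}U\,ds.$$
If $U$ is defined over $K$, this is at most $\mu(E)\dim U$, because $E$ is semistable. Otherwise $U$ is not a coordinate subspace for any $e(s)$, so all its widths are at least one. Since $\varepsilon\mu/4=n(2g-2)$, the same bound then follows from \eqref{eq:spread}. So $E$ becomes a weighted bundle with all slopes equal to $\mu(E)$. Now $W_k$ is a quotient of $E^{\otimes kr}\otimes B^k$. By Theorem \ref{thm:tensor} its least slope at time $t$ is at least $k(\mu-t)$. This number is also the mean of its slopes, which proves the claim.

For $t\leq\mu/2$ the slopes of $W_k$ are at least $k(\frac34\mu-\frac32t)\geq0$. So they are non-negative for all $t\in[0,\mu]$.

\emph{Step 2: filtrations of the generic fiber.} Let $\cG_t^jA_k$ be the part of $W_k^j$ with slopes $\geq0$ at time $t$. By Step 1 and Theorem \ref{thm:tensor}, $\cG_t$ is a multiplicative filtration over $K'$. It decreases with $t$, and it depends only on the bases $e(s)$ with $s<t$. Write $w_k(t)$ and $\delta(t)$ for its invariants. For $t\in I$ write $\Omega_k(t)$ for its widths in the basis $e(t)$.

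The function $\max_U\deg_tU=\deg_t\cG^j_tA_k$ is continuous in $t$. At $t=0$ it equals $\deg W_k^j$, since $W_k^j$ is globally generated. At $t=\mu$ it vanishes, by the claim of Step 1. The space $\cG^j_tA_k$ changes only finitely many times. Differentiating between the changes gives
\begin{equation}\label{eq:flow}
\deg W_k^j=\int_0^\mu\gamma_t(\cG_t^jA_k)\,dt.
\end{equation}
Summing over $j$ we obtain
\begin{equation}\label{eq:sum}
\frac1{k^2R_k}\sum_{j\geq1}\deg W_k^j=\int_0^\mu w_k(t)\,dt+r\varepsilon\int_I\Omega_k(t)\,dt.
\end{equation}

\emph{Step 3: the Chow weight.} By Lemma \ref{lem:rees} and Riemann--Roch,
$$\sum_{j\geq1}\dim\cF^jH_k\geq\sum_{j\geq1}\deg W_k^j-O(kR_k).$$
Letting $k\to\infty$ in \eqref{eq:sum} we get
$$\mu\,b(\cF)\geq\int_0^\mu w_\infty\,dt+r\varepsilon\int_I\Omega_\infty\,dt.$$

For $k=1$ we use $\dim\cF^jH_1\leq h^0(W_1^j)$. The interval $I$ does not meet $[0,2g]$, so the last inequality of Proposition \ref{prop:coh} reads
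$$h^1(W_1^j)\leq\frac12\int_0^{2g}\big(\rk W_1^j-\dim\cG^j_tA_1\big)\,dt.$$
Let $\mathfrak m$ be the measure with an atom of mass one at $0$, density $\frac12$ on $[0,2g]$ and density $1$ on $[2g,\mu]$. Its total mass is $\beta$. Riemann--Roch and \eqref{eq:sum} give
$$\frac1{R_1}\sum_{j\geq1}\dim\cF^jH_1\leq\int w_1\,d\mathfrak m+r\varepsilon\int_I\Omega_1\,dt.$$

The function $D(t)=w_\infty(0)-w_\infty(t)$ is non-negative and non-decreasing. Substituting $w_1=w_\infty(0)-D-\delta$, we find
\begin{equation}\label{eq:chow}
\beta\Chow(\cF)\leq-P-\int\delta\,d\mathfrak m+r\varepsilon\int_I\Big(\Omega_1-\frac\beta\mu\Omega_\infty\Big)dt,
\end{equation}
where
$$P=\frac{g-1}\mu\int_0^\mu D\,dt-\frac12\int_0^{2g}D\,dt.$$

\emph{Step 4: the term $P$.} Put $\tau=\mu/4$ in case (A) and $\tau=\mu$ in case (B). For $t\leq\tau$, the space $\cG_t^jA_k$ is the part of the ordinary bundle $W_k^j$ with slopes $\geq kt$. So for $t,t'\leq\tau$, Theorem \ref{thm:tensor} gives
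$$\cG_t^jA_k\cdot\cG_{t'}^{j'}A_{k'}\subset\cG_{t''}^{j+j'}A_{k+k'},\qquad t''=\frac{kt+k't'}{k+k'}.$$
For a fixed basis and order, the concave transforms then satisfy $(k+k')h_{t''}\geq kh_t+k'h_{t'}$ in the interior of $\Delta$. Hence $D(st)\leq sD(t)$ for $t\leq\tau$ and rational $s\in[0,1]$. With $s=2g/\tau$ this gives $\int_0^{2g}D\leq(2g/\tau)^2\int_0^\tau D$. Therefore
\begin{equation}\label{eq:P}
P\geq\Big(\frac{g-1}\mu-\frac{2g^2}{\tau^2}\Big)\int_0^\mu D\,dt.
\end{equation}
In case (B) the coefficient is positive, because $2g^2/(g-1)=2g+2+\frac2{g-1}$. In case (A) it is at least $\frac{g-1}{2\mu}$, because $\mu\geq256(g-1)\geq64g^2/(g-1)$. So in case (A) we have
\begin{equation}\label{eq:PA}
P\geq\tfrac14(g-1)D(\mu/2).
\end{equation}

\emph{Step 5: the choice of the bases.} This step concerns only case (A). Put $c=4g-4$, and note that $2c\leq\mu/4$. Cut $I$ into finitely many intervals $[t_0,t_1)$ of length at most $c$. We choose one basis on each of them, from left to right.

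When we reach $t_0$, the filtration $\cG_{t_0}$ is already defined. Let $\cH^jA_1$ be the smallest subspace defined over $K$ that contains $\cG^j_{t_0}A_1$. Let $\cH$ be the multiplicative filtration over $K$ generated by these subspaces. For $t\in[t_0,t_1)$, let $e(t)$ be the $K$-basis that Theorem \ref{thm:key} attaches to $\cH$.

By Lemma \ref{lem:hull}, the slopes of $\cH^jA_1$ in $W_1^j$ at time $t_0$ are at least $-(2g-2)$. So they are non-negative at time $t_0-c$. Hence for $t\in[t_0,t_1)$ we have $\cG^j_tA_1\subset\cH^jA_1$, and $\cH\subset\cG_{t-2c}$ in all degrees. Thus
$$w_1(t)\leq w_1(\cH)\leq w_\infty(\cH)\leq w_\infty(t-2c).$$
The difference of the two outer terms is
$$\eta(t)=\delta(t)+D(t)-D(t-2c).$$
It bounds both the defect of $\cH$ and $w_1(\cH)-w_1(t)$. By \eqref{eq:lip} and Theorem \ref{thm:key},
$$\Omega_1(t)\leq\Omega_1(\cH)+n\eta(t)\leq Cr\eta(t).$$
By Proposition \ref{prop:bern} and $(g-1)/\mu\leq1/r$ we get
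$$\Omega_1-\frac\beta\mu\Omega_\infty=\frac{g-1}\mu\Omega_1+\frac\beta\mu(\Omega_1-\Omega_\infty)\leq\frac{n+1}r\Omega_1+n\delta\leq C\eta.$$
Since $D$ is non-decreasing, \eqref{eq:PA} gives
$$\int_I\eta\,dt\leq\int_I\delta\,dt+2cD(\mu/2)\leq\int\delta\,d\mathfrak m+32P.$$
Recall that $r\varepsilon\leq8n/c_n$. So if $c_n$ is large enough in terms of $n$ alone, \eqref{eq:chow} yields
\begin{equation}\label{eq:final}
\beta\Chow(\cF)\leq-\frac12\Big(P+\int\delta\,d\mathfrak m\Big)\leq0.
\end{equation}
In case (B) this follows directly from \eqref{eq:chow} and \eqref{eq:P}. Thus $(M,L)$ is Chow semistable.

\emph{Step 6: the case of equality.} Suppose $\Chow(\cF)=0$. Then the inequality $\dim\cF^jH_1\leq h^0(W^j_1)$ of Step 3 is an equality for all $j$. By \eqref{eq:final} and \eqref{eq:P} we have $\delta(0)=0$, and $\delta=D=0$ almost everywhere. So $w_1(t)=w_1(0)$, that is $\cG^j_tA_1=\cG^j_0A_1$ for all $j$, for almost all $t$. By \eqref{eq:flow} it follows that $\deg W_1^j\geq\mu\rk W^j_1$.

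The filtration $\cG_0$ consists of the generic fibers of the $W^j_k$, so it is defined over $K$. By Theorem \ref{thm:key} there are a $K$-basis and $\psi_1\geq\dots\geq\psi_n$ such that $W_1(\psi,j)$ is the saturation of $W_1^j$. By \eqref{eq:linear} and the semistability of $E$,
$$0\leq\sum_{j\geq1}\big(\deg W_1^j-\mu\rk W_1^j\big)\leq R_1(r+n)\kappa(\psi)\leq0.$$
Hence $W_1^j=W_1(\psi,j)$, and $\mu(E_i)=\mu(E)$ whenever $\psi_i>\psi_{i+1}$.

If $E$ is stable, then $\psi$ is constant and $\cF$ has a single jump. If $E$ is polystable, the flag of these $E_i$ splits. Let $\mathbb G_m$ act on the summands with the integral weights $(\psi_i-\psi_n)/r$, and on $B$ with weight $\psi_n$. This is an action on $(M,L)$ whose weight filtration is $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:some}]
Condition (A) holds when $\deg B$ is large, and it passes from $L$ to every power of $L$. So one implication follows from part (2) of Theorem \ref{thm:main}. The other follows from part (1), applied to a large power of the given polarization.
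\end{proof}

\section{Ruled surfaces}\label{sec:ruled}

Let $n=2$, and put $\sigma=\mu(E)-\mmin(E)$. Then $L$ is ample exactly when $\mu/r>\sigma$, and $E$ is strongly semistable exactly when $\sigma=0$.

When $\sigma>0$ the surface contains a negative curve of arithmetic genus at least two. Panov and Ross \cite{PR09} showed that such a curve destabilizes a complex surface for suitable polarizations. Their computation works here as well.

\begin{prop}\label{prop:unstable}
If $\sigma>0$, there is $\epsilon_0>0$ with the following property. Whenever $\sigma<\mu/r<\sigma+\epsilon_0$, the pair $(M,L^k)$ is Chow unstable for all $k\gg0$.
\end{prop}

\begin{proof}
Let $f$ be the class of a fiber and $\xi=c_1(\cO_M(1))-\mu(E)f$. Then $\xi^2=0$ and $\xi\cdot f=1$. We have $L\equiv rL_\epsilon$, where $L_\epsilon=\xi+(\sigma+\epsilon)f$ and $\epsilon=\mu/r-\sigma$.

The quotient of $E$ of least slope over $K'$ defines a map $\Sigma_q\to M$. Its image is an integral curve $\Gamma$ with $L_0\cdot\Gamma=0$. So $\Gamma\equiv a(\xi-\sigma f)$ for some $a>0$. Since $\Gamma$ dominates $\Sigma$, we have $p_a(\Gamma)\geq g\geq2$. The class $L_\epsilon-x\Gamma$ is ample for $\epsilon>0$ and $0\leq x<1/a$.

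Fix $0<c<1/a$. Put $m=kr$, $c'=\lfloor cm\rfloor/m$ and $Q(x)=(L_\epsilon-x\Gamma)^2$. Filter $H^0(M,L^k)$ by $\cF^j=H^0(M,L^k(-j\Gamma))$ for $0\leq j\leq c'm$, and $\cF^j=0$ for larger $j$. Products of total weight $j$ vanish to order $j$ along $\Gamma$. So asymptotic Riemann--Roch gives
$$b(\cF)\leq\frac m{Q(0)}\int_0^{c'}Q\,dx.$$
The bundles $L^k(-j\Gamma)$ have positive fiber degree, so they have no $H^2$ and $h^0\geq\chi$. Riemann--Roch and the trapezoid rule give
$$\sum_{j\geq1}\dim\cF^j\geq\frac{m^3}2\int_0^{c'}Q\,dx+\frac{m^2}4\big(Q(c')-Q(0)\big)-\frac{m^2}2\int_0^{c'}K_M\cdot(L_\epsilon-x\Gamma)\,dx+O(m).$$
Divide by $h^0(M,L^k)=\frac{m^2}2Q(0)-\frac m2K_M\cdot L_\epsilon+O(1)$. We find that $Q(0)\liminf_k\Chow(\cF)$ is at least
$$\frac{Q(c)-Q(0)}2-\int_0^cK_M\cdot(L_\epsilon-x\Gamma)\,dx+\frac{K_M\cdot L_\epsilon}{Q(0)}\int_0^cQ\,dx.$$
This expression is continuous at $\epsilon=0$, because $L_0^2=2\sigma>0$. By adjunction its value there is
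$$c^2\big(p_a(\Gamma)-1\big)+\frac{c^3\,\Gamma^2\,(K_M\cdot L_0)}{3L_0^2},$$
which is positive for small $c$. Fix such a $c$, and then take $\epsilon_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $E$ is polystable and strongly semistable, case (B) of Theorem \ref{thm:main} applies to all large powers of any polarization. Conversely, suppose that every polarization is asymptotically Chow polystable. Then $E$ is polystable by Theorem \ref{thm:some}, and $\sigma=0$ by Proposition \ref{prop:unstable}.
\end{proof}

\begin{ex}
Let $p>0$. By \cite[Theorem 1]{LP08}, every curve of genus $g\geq2$ carries a stable rank two bundle $E$ whose Frobenius pull-back is not semistable. If $\mu/r\geq c_2(g-1)$, then $(\mathbb P(E),L^k)$ is Chow stable for every $k\geq1$. If $\mu/r$ is slightly larger than $\sigma$, it is Chow unstable for every large $k$.
\end{ex}

\begin{ex}
Let $p=2$, and let $E$ be the direct image of a line bundle $N$ under Frobenius. It is stable, of rank two and slope $(\deg N+g-1)/2$ \cite[\S1]{LP08}. Its Frobenius pull-back surjects onto $N$, so $\sigma=(g-1)/2$. By Proposition \ref{prop:unstable} there are Chow unstable polarizations with $\mu>(g-1)r/2$ and $r$ arbitrarily large. So for $n=2$ condition (A) is optimal up to the value of the constant.
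\end{ex}

\end{document}
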